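\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{The Expansion Threshold for\\ Single-Exponential Graph Homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In {\sc Graph Homomorphism} one asks for an edge-preserving map from a
\emph{pattern} $H$ on $k$ vertices to a \emph{host} $G$ on $n$ vertices.
Cygan et al.\ [J.~ACM 17] prove that exhaustive search is essentially optimal
under the Exponential Time Hypothesis (ETH), and ask which classes of hosts
admit single-exponential algorithms. We answer this question for the classes
defined by an expansion function. Let $f(r)\ge (r+2)^2$ be non-decreasing, and
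consider the hosts whose depth-$r$ minors have edge density at most $f(r)$ for
all $r$. Under ETH, the problem can be solved on these hosts in time
$2^{O(k)}n^{O(1)}$ if and only if $\sum_r r^{-2}\log f(r)$ converges. If the
series converges, we count the homomorphisms from an arbitrary pattern in time
$2^{O(k)}n$. This applies to every subgraph-closed class with strongly
sublinear separators. We also count homomorphisms in time $2^{O(k)}n^{O(1)}$
when the host excludes a topological minor, where Carbonnel [2026] solved the
decision and optimization problems. Our algorithm carries Dorn's embedded
dynamic programming over to graphs that have no embedding.
\end{abstract}

\section{Introduction}

For many NP-hard problems the obvious algorithm spends a factor $n$ on each of
$k$ objects, and one would like to spend only a constant factor. Graph coloring
is the classical success. There are $n^k$ ways to give $n$ colors to $k$
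vertices, yet Lawler~\cite{Lawler} finds a proper coloring in time $2^{O(k)}$.
It is natural to ask which structure makes such a saving possible.

{\sc Graph Homomorphism} is a standard setting for this question. We are given
a pattern $H$ on $k$ vertices and a host $G$ on $n$ vertices, and look for a map
$V(H)\to V(G)$ that sends edges to edges. Coloring is the case where $G$ is a
clique. Cygan et al.~\cite{Cygan} rule out time $2^{o(k\log n)}$ under the
Exponential Time Hypothesis (ETH). They leave open the problem of a
\emph{fine-grained dichotomy}: characterize the classes of hosts for which the
problem, with unrestricted patterns, can be solved in single-exponential time.

Several such classes are known. Time $2^{O(k)}n^{O(1)}$ is folklore for hosts of
bounded degree, and Fomin, Heggernes and Kratsch~\cite{FHK} achieve it for
bounded treewidth. Wahlstr\"om~\cite{Wahlstrom} and Bulatov and
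Dadsetan~\cite{BD} count homomorphisms in time $2^{O(k+n)}$ for bounded
clique-width and bounded extended clique-width, respectively. For sparse hosts,
the strongest result is due to Carbonnel~\cite{Carbonnel}. He finds a
homomorphism of minimum cost in time $2^{O(k)}n^{O(1)}$ and polynomial space if
the host excludes a topological minor, and more generally if it comes with a
so-called persistent majority coloring with a bounded number of colors. His
method rests on linear programming and does not count. On the negative side,
Braulov et al.~\cite{Braulov} exclude time $k^{o(k)}n^{O(1)}$ under ETH for
hosts of degeneracy two.

Between excluded topological minors and bounded degeneracy lie the classes of
\emph{bounded expansion} of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}.
For a non-decreasing function $f\colon\mathbb N\to[1,\infty)$, let $\cG_f$ be
the class of graphs whose depth-$r$ minors have at most $f(r)$ edges per vertex,
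for every $r\ge0$. A class has bounded expansion if it is contained in some
$\cG_f$. A fixed pattern can then be found in linear time~\cite{NO}, but the
results above do not tell for which $f$ the dependence on $k$ can be made single
exponential.

\paragraph{Our results.}
We determine these functions. Call $f$ \emph{summable} if
\[
  \sum_{r\ge1}\frac{\log f(r)}{r^2}<\infty .
\]

\begin{theorem}\label{thm:main}
Let $f\colon\mathbb N\to[1,\infty)$ be non-decreasing. Consider arbitrary
patterns $H$ on $k$ vertices and hosts $G\in\cG_f$ on $n$ vertices.
\begin{itemize}
\item[(a)] If $f$ is summable, the homomorphisms from $H$ to $G$ can be counted
in time $2^{O(k)}n$, and {\sc Subgraph Isomorphism} can be decided in time
$2^{O(k)}n\log n$.
\item[(b)] If $f$ is not summable and $f(r)\ge(r+2)^2$ for all $r$, then neither
{\sc Graph Homomorphism} nor {\sc Subgraph Isomorphism} can be decided in time
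$2^{O(k)}n^{O(1)}$, unless ETH fails.
\end{itemize}
\end{theorem}

Raising $f(r)$ to at least $(r+2)^2$ has no effect on summability. As an example,
expansion $2^{\Theta(r/\log^{1+\varepsilon}r)}$ is easy for every
$\varepsilon>0$, while expansion $2^{\Theta(r/\log r)}$ is hard. Part~(a)
includes all classes of polynomial expansion, and hence all subgraph-closed
classes with strongly sublinear separators~\cite{DN}. Such classes need not
exclude any topological minor. For counting, we know of no earlier
single-exponential bound even for planar hosts. The same proofs give two further
results.

\begin{theorem}\label{thm:exp}
For $f(r)=4^{r+1}$, homomorphisms to hosts in $\cG_f$ can be counted in time
$2^{O(k\log k)}n$. Unless ETH fails, their existence cannot be decided in time
$2^{o(k\log k)}n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:top}
Homomorphisms to hosts that exclude a fixed topological minor can be counted in
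time $2^{O(k)}n^{O(1)}$.
\end{theorem}

Our starting point is the \emph{embedded dynamic programming} that
Dorn~\cite{Dorn} devised for {\sc Planar Subgraph Isomorphism}. His tables
record how a separator of the host runs through the pattern. Each such route is
a vertex-face sequence, called a combinatorial noose, and an enumerative
argument shows that there are only $2^{O(k)}$ of them. We keep this plan, but we
have no faces to work with: our hosts are not embedded, our patterns may be
dense, and a homomorphism may fold the pattern onto itself. In place of a noose
we use a \emph{trace}, the sequence of separator vertices that one sees while
walking around a connected piece of the pattern. The separators may be as large
as $\Omega(n)$, since only the number of traces matters.

The main work is again enumerative. We cut a trace in the middle and observe
that the pairs of halves which fit together are edges of a sparse intersection
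graph. Doubling the length from $r$ to $2r$ thus squares our bound and
multiplies it by $r^{O(1)}f(r)$. The bound stays single exponential precisely
when $f$ is summable. The reduction for part~(b) shows that the losses at all
these scales can occur in one graph.

Theorem~\ref{thm:main} settles the question of~\cite{Cygan} for the classes
$\cG_f$ with $f(r)\ge(r+2)^2$. It does not classify arbitrary classes. As in the
main theorem of~\cite{Carbonnel}, we require the dependence on $n$ to be
polynomial. The hosts in part~(b) are exponentially larger than the patterns, so
time $2^{O(k+n)}$ is not excluded.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and defines traces.
Section~\ref{sec:peel} describes our decomposition of the host. In
Section~\ref{sec:traces} we count traces, in Section~\ref{sec:dp} we give the
dynamic program, and in Section~\ref{sec:alg} we assemble the algorithm.
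Section~\ref{sec:lower} contains the lower bounds. Theorem~\ref{thm:top} is
proved in Appendix~\ref{app:top}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Homomorphisms.}
Graphs are finite and simple, and logarithms are binary. We write $\hom(H,G)$
for the number of homomorphisms from $H$ to $G$. {\sc Subgraph Isomorphism} asks
for an injective one. For a vertex set $C$, we let $N(C)$ be the set of vertices
outside $C$ with a neighbor in $C$, and we put $N[u]=N(u)\cup\{u\}$. A
\emph{piece} of $H$ is a non-empty set $C\subseteq V(H)$ such that $H[C]$ is
connected. Our algorithms are deterministic and run on a word RAM. A count of at
most $n^k$ occupies $O(k)$ words.

\paragraph{Shallow minors.}
A set $R\subseteq V(G)$ has \emph{radius at most $r$} if it contains a
\emph{center} that is within distance $r$ in $G[R]$ of every vertex of $R$. A
graph $G^*$ is a \emph{depth-$r$ minor} of $G$ if its vertices correspond to
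disjoint \emph{branch sets} of radius at most $r$ in $G$, such that the branch
sets of adjacent vertices are joined by an edge. Thus $G\in\cG_f$ means that
$|E(G^*)|\le f(r)|V(G^*)|$ for all $r$ and all such $G^*$. We define
\[
  \sigma_f(k)=1+\sum_{j\ge0,\ 2^j<2k}2^{-j}\log f(2^j).
\]
Since $f$ is non-decreasing, grouping the terms with $2^j\le r<2^{j+1}$ shows
that $f$ is summable if and only if $\sigma_f$ is bounded.

\paragraph{Tours and traces.}
Let $X\subseteq V(G)$ and let $\ast$ be a blank symbol. An \emph{$X$-tour} of
length $s\ge0$ is a sequence $[w_0,x_1,w_1,\ldots,x_s,w_s]$ with
$w_0,\ldots,w_s\in V(G)\setminus X$, in which each step $[w_{j-1},x_j,w_j]$ is
either
\begin{itemize}
\item a \emph{move}: $x_j=\ast$, and $w_{j-1},w_j$ are equal or adjacent; or
\item a \emph{read}: $x_j\in X$, and $w_{j-1}=w_j$ is adjacent to $x_j$.
\end{itemize}
The tour \emph{visits} $w_0,\ldots,w_s$. Its \emph{trace} is the word
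$x_1\cdots x_s$. The \emph{letters} of a word are its non-blank symbols. We let
$T_s(X)$ be the set of traces of $X$-tours of length $s$ that have at least one
letter. For $u\notin X$, we let $W_s(X,u)$ be the set of all traces of $X$-tours
of length $s$ that start at $u$. So $W_0(X,u)$ consists of the empty word.

Tours can be padded with idle moves, so $|T_s(X)|\le|T_{s+1}(X)|$. They can also
be reversed. Writing $\overline\alpha$ for the reverse of a word $\alpha$, the
traces of the $X$-tours of length $s$ that visit $u$ are therefore exactly the
words
\begin{equation}\label{eq:through}
  \overline\alpha\beta\qquad\text{with }\alpha\in W_j(X,u),\
  \beta\in W_{s-j}(X,u),\ 0\le j\le s .
\end{equation}
The next lemma says that the image of the boundary of a piece is encoded by one
trace.

\begin{lemma}\label{lem:encode}
Let $C$ be a piece of $H$ and $B\subseteq N(C)$. There is a word $\omega$ over
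$B\cup\{\ast\}$, of length $2|C|+|B|\le2k$ and containing every element of $B$,
with the following property. Suppose that $\varphi$ maps $C$ to
$V(G)\setminus X$ and $B$ to $X$, and preserves all edges of $H[C\cup B]$ with
an end in $C$. Then applying $\varphi$ to the letters of $\omega$ gives the
trace of an $X$-tour.
\end{lemma}
\begin{proof}
Walk around a spanning tree of $H[C]$ in $2|C|-2$ moves and add two idle moves.
For each $b\in B$, insert one read of $b$ at a visit to a neighbor of $b$. Let
$\omega$ be the trace of this $B$-tour in $H$. The image of the tour under
$\varphi$ is an $X$-tour in $G$.
\end{proof}

We use the following two known results. The first turns homomorphism counts into
a test for subgraphs, and the second is the source of our lower bounds.

\begin{prop}[\cite{NSS}]\label{prop:hash}
In time $2^{O(k)}n\log n$ one can construct $2^{O(k)}\log n$ maps
$\{1,\ldots,n\}\to\{1,\ldots,k\}$ such that on every $k$-element set one of them
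is injective.
\end{prop}

\begin{prop}[\cite{IPZ}]\label{prop:eth}
If ETH holds, there is a $\delta>0$ such that satisfiability of $3$-CNF formulas
with $M$ clauses cannot be decided in time $O(2^{\delta M})$.
\end{prop}

\section{Computing peelings in linear time}\label{sec:peel}

Fix the pattern size $k$. A \emph{peeling} of $G$ is a chain
$V(G)=X_0\supsetneq X_1\supsetneq\cdots\supsetneq X_t=\emptyset$. Its
\emph{layers} are the sets $L_i=X_i\setminus X_{i+1}$. For $\lambda\ge2$, the
peeling has \emph{width at most $\lambda$} if, for all $i<t$, every $v\in L_i$
\begin{itemize}
\item has at most $\lambda$ neighbors in $X_i$, and
\item is a letter of at most $\lambda^s$ words of $T_s(X_i)$, for each
$1\le s\le2k$.
\end{itemize}
The first condition implies $|E(G[X_i])|\le\lambda|X_i|$. The \emph{volume} of
the peeling is $\sum_{i<t}(|X_i|+|T_{2k}(X_i)|)$.

We build a peeling by the familiar method of removing all vertices of low degree
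in rounds (see e.g.~\cite{BE}), but we take traces into account as well as
edges. Call $v\in X$ \emph{heavy in $X$} if its degree in $G[X]$ exceeds
$8|E(G[X])|/|X|$, or if for some $2\le s\le2k$ it is a letter of more than
$4s^3|T_s(X)|/|X|$ words of $T_s(X)$. In the \emph{greedy peeling}, $X_{i+1}$ is
the set of vertices that are heavy in $X_i$. A word of length $s$ has at most
$s$ letters, so the fraction of heavy vertices is at most
$\frac14+\sum_{s\ge2}\frac1{4s^2}<\frac12$. Hence $\sum_i|X_i|\le2n$.

\begin{lemma}\label{lem:compute}
If the greedy peeling has width at most $\lambda$ and volume $\nu$, it can be
computed in time $\lambda^{O(k)}\nu$, without knowledge of $\lambda$.
\end{lemma}

To pass from one set of the chain to a smaller one, we cut a tour where it first
returns to the larger set. The same cut, applied to paths, is used to compare
weak and strong coloring numbers~\cite{KY,DPUY}.

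\begin{lemma}\label{lem:return}
Let $X'\subseteq X$, $u\in X\setminus X'$ and $s\ge1$. Then $W_s(X',u)$ consists
exactly of the following words, where $u'$ ranges over $X\setminus X'$ and
$\alpha$ over the words with all letters in $X'$:
\begin{itemize}
\item[(a)] $x\beta$, where $x\in N(u)\cap X'$ and $\beta\in W_{s-1}(X',u)$;
\item[(b)] ${\ast}\beta$, where $u'\in N[u]$ and $\beta\in W_{s-1}(X',u')$;
\item[(c)] ${\ast}\alpha{\ast}\beta$, where $2\le h\le s$,
$u\alpha u'\in T_h(X)$ and $\beta\in W_{s-h}(X',u')$;
\item[(d)] ${\ast}\alpha$, where $u\alpha\in T_s(X)$.
\end{itemize}
\end{lemma}
\begin{proof}
Take an $X'$-tour $[w_0,x_1,\ldots,x_s,w_s]$ with $w_0=u$, and let $h\ge1$ be
least with $w_h\in X$. If $h=1$, the trace has the form (a) or (b). If $h\ge2$,
then steps $1$ and $h$ change the vertex and are therefore moves. Replace step
$1$ by a read of $u$ at $w_1$, and step $h$ by a read of $u'=w_h$ at $w_{h-1}$.
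The first $h$ steps now form an $X$-tour with trace $ux_2\cdots x_{h-1}u'$,
which gives (c). If there is no such $h$, replacing only step $1$ gives (d).

Conversely, the words in (a) and (b) clearly belong to $W_s(X',u)$. An $X$-tour
with trace $u\alpha u'$ starts at a neighbor of $u$ and ends at a neighbor of
$u'$. Its first and last reads can be replaced by a move from $u$ and a move to
$u'$, and the result is an $X'$-tour. This handles (c), and (d) is the same
without the last step.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
At the start of round $i$ we have $G[X_i]$ and the sets $T_s(X_i)$ for
$s\le2k$, with the vertices of $X_i$ numbered $1,\ldots,|X_i|$. For $i=0$ there
are no tours. One pass over these data finds $X_{i+1}$ and attaches to each
$u\in L_i$ the words that begin with $u$.

Next we compute $W_s(X_{i+1},u)$ for all $u\in L_i$ and $s=1,\ldots,2k$, by
Lemma~\ref{lem:return} with $X=X_i$ and $X'=X_{i+1}$. If $m_s$ is the largest
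number of words generated for one $u$, then $m_0=1$ and
$m_s\le(\lambda+1)m_{s-1}+\sum_{h=2}^s\lambda^hm_{s-h}+\lambda^s$. By induction
$m_s\le(4\lambda)^s$.

The $X_{i+1}$-tours that avoid $L_i$ are exactly the $X_i$-tours with all
letters in $X_{i+1}$. The traces of the other $X_{i+1}$-tours are given
by~\eqref{eq:through} with $u\in L_i$. So we can list $T_s(X_{i+1})$, removing
duplicates by radix sort. The round takes time
$\lambda^{O(k)}(|X_i|+|T_{2k}(X_i)|)$.
\end{proof}

\section{Counting homomorphisms}\label{sec:count}

The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:exp} follow from one
statement, which we prove in this section. The constant in its exponent is
absolute.

\begin{theorem}\label{thm:count}
There is an algorithm that computes $\hom(H,G)$ and that, for every
non-decreasing $f\ge1$ with $G\in\cG_f$, runs in time $2^{O(k\sigma_f(k))}n$.
\end{theorem}

\subsection{Traces in graphs of bounded expansion}\label{sec:traces}

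Let $G\in\cG_f$. Our goal here is the following bound.

\begin{lemma}\label{lem:width}
For some $\lambda=2^{O(\sigma_f(k))}$, the greedy peeling of $G$ has width at
most $\lambda$ and volume at most $2(1+\lambda^{2k})n$.
\end{lemma}

We first show that sets of small radius which overlap little have few
intersecting pairs. We then apply this to halves of traces, to bound $T_s$ in
terms of $W_s$. Lemma~\ref{lem:return} bounds $W_s$ in terms of the traces of
earlier rounds, and this closes an induction over the rounds.

The first step is a variant of the shallow packing lemma of Har-Peled and
Quanrud~\cite{HQ}. Their bound is quadratic in the overlap $p$ and we need a
linear one, so we give a proof. It is the sampling argument of Clarkson and
Shor~\cite{CS}.

\begin{lemma}\label{lem:packing}
Let $r,p\ge1$, and let $(R_\alpha)_{\alpha\in F}$ be sets of radius at most $r$
in $G$ such that every vertex lies in $R_\alpha$ for at most $p$ indices
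$\alpha$. Then $R_\alpha\cap R_\beta\neq\emptyset$ for at most $10\,rpf(r)|F|$
pairs $\{\alpha,\beta\}$ of distinct indices.
\end{lemma}
\begin{proof}
Let $c_\alpha$ be a center of $R_\alpha$. At most $p|F|$ pairs satisfy
$c_\alpha\in R_\beta$ or $c_\beta\in R_\alpha$. Let $P$ be the set of the other
intersecting pairs. For $\{\alpha,\beta\}\in P$, take paths of length at most
$r$ inside $R_\alpha$ and $R_\beta$ from the two centers to a common vertex. Let
$z$ be the first vertex of the first path that lies on the second. Then
$z\ne c_\alpha$. Stop the first path just before $z$, and the second at $z$. We
obtain two disjoint paths with adjacent ends and at most $3r$ vertices in total.
Call them the \emph{arms} of $\alpha$ and of $\beta$ in this pair.

Select each index independently with probability $\theta=1/(3rp)$. A pair in $P$
\emph{survives} if both its indices are selected and no other selected set meets
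its arms. At most $3r(p-1)\le1/\theta-1$ other sets meet the arms, so the pair
survives with probability at least
$\theta^2(1-\theta)^{1/\theta-1}\ge\theta^2/e$.

For each $\alpha$ in a surviving pair, let $B_\alpha\subseteq R_\alpha$ be the
union of its arms in surviving pairs. This set has radius at most $r$. Suppose
that $\alpha\neq\beta$ and that the arm of $\alpha$ in a surviving pair meets
the arm of $\beta$ in a surviving pair. By the definition of survival both pairs
equal $\{\alpha,\beta\}$, whose arms are disjoint, a contradiction. So the sets
$B_\alpha$ are disjoint, and the surviving pairs are the edges of a depth-$r$
minor. Taking expectations gives $|P|\theta^2/e\le f(r)\theta|F|$. Hence
$|P|\le3e\,rpf(r)|F|$, and $3e+1<10$.
\end{proof}

Define $\lambda_1=18f(1)$ and, for $s\ge2$ and $m=\lceil s/2\rceil$,
\begin{equation}\label{eq:lambda}
  \lambda_s=\max\Bigl\{\lambda_{s-1},\
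  \bigl(23\,s^7f(m)\,\lambda_m^{2m}\bigr)^{1/s}\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:double}
Let $X\subseteq V(G)$ satisfy $|W_s(X,u)|\le\lambda_s^s$ for all $u\notin X$ and
$1\le s\le2k$. Then for all $Y\subseteq X$ and $1\le s\le2k$, at most
$\lambda_s^s|Y|/(16s^5)$ words of $T_s(X)$ have all their letters in $Y$.
\end{lemma}
\begin{proof}
We use induction on $s$, for all $Y$ at once. For $s=1$ there are at most $|Y|$
words, and $\lambda_1\ge16$. Let $s\ge2$ and $m=\lceil s/2\rceil\le s-1$. Let
$F$ be the set of words of $T_m(X)$ with all letters in $Y$. By induction,
$|F|\le\lambda_m^m|Y|/16$.

If a subset $F'\subseteq F$ uses the set of letters $Y'$, then induction also
gives $|F'|\le\lambda_m^m|Y'|/16\le\lfloor\lambda_m^m\rfloor|Y'|$. By Hall's
theorem we can therefore choose a letter $c_\alpha$ of each $\alpha\in F$ so
that no vertex is chosen more than $\lambda_m^m$ times. Let $R_\alpha$ consist
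of $c_\alpha$ and all vertices visited by $X$-tours with trace $\alpha$. Each of
these tours visits a neighbor of $c_\alpha$ and makes at most $m-1$ moves. So
$R_\alpha$ has radius at most $m$.

A vertex of $X$ lies in at most $\lambda_m^m$ of the sets $R_\alpha$.
By~\eqref{eq:through}, a vertex $u\notin X$ lies in at most
\[
  \sum_{j=0}^m|W_j(X,u)|\,|W_{m-j}(X,u)|\le(m+1)\lambda_m^m\le s\lambda_m^m
\]
of them. By Lemma~\ref{lem:packing}, at most $10s^2f(m)\lambda_m^m|F|$ pairs
intersect.

Now take a word of $T_s(X)$ with all letters in $Y$. Append a blank if $s$ is
odd, and split the result into halves $\alpha\beta$ of length $m$. Each half is
entirely blank or belongs to $F$. At most $3|F|$ words have a blank half or two
equal halves. For every other word, the middle vertex of a tour with trace
$\alpha\beta$ lies in $R_\alpha\cap R_\beta$, and each intersecting pair
accounts for at most two words. By~\eqref{eq:lambda}, the number of words is at
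most
\[
  23s^2f(m)\lambda_m^m|F|\le\frac{23s^2f(m)\lambda_m^{2m}}{16}|Y|
  \le\frac{\lambda_s^s}{16s^5}|Y|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
We show by induction on $i<t$ that the following hold for all $1\le s\le2k$.
\begin{itemize}
\item[(i)] $|W_s(X_i,u)|\le\lambda_s^s$ for every $u\notin X_i$.
\item[(ii)] $|T_s(X_i)|\le\lambda_s^s|X_i|/(16s^5)$.
\item[(iii)] Every $v\in L_i$ has at most $8f(1)$ neighbors in $X_i$ and is a
letter of at most $\lambda_s^s/(4s^2)$ words of $T_s(X_i)$.
\end{itemize}

For (i) we use an inner induction on $s$. A vertex $u\notin X_i$ lies in a layer
$L_j$ with $j<i$, for which (iii) is known. Apply Lemma~\ref{lem:return} with
$X=X_j$ and $X'=X_i$. In cases (a) and (b) together, there are at most
$|N[u]\cap X_j|\le9f(1)=\lambda_1/2$ choices of $x$ or $u'$. In cases (c) and
(d) we choose a word of $T_h(X_j)$ or $T_s(X_j)$ with the letter $u$. Since
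$\lambda_1\le\lambda_2\le\cdots$, we get
\[
  |W_s(X_i,u)|\le\frac{\lambda_s}{2}\lambda_s^{s-1}
  +\sum_{h=2}^s\frac{\lambda_s^h}{4h^2}\lambda_s^{s-h}
  +\frac{\lambda_s^s}{4s^2}\le\lambda_s^s .
\]
Lemma~\ref{lem:double} now gives (ii). Statement (iii) holds because a vertex of
$L_i$ is not heavy in $X_i$. For the degree we use
$|E(G[X_i])|\le f(1)|X_i|$, and for $s\ge2$ we use (ii). For $s=1$, only one
word has the letter $v$.

Put $\lambda=\lambda_{2k}$. The width is at most $\lambda$ by (iii). The bound
on the volume follows from (ii) and $\sum_i|X_i|\le2n$. It remains to estimate
$\lambda$. Let $\mu_j=\log\lambda_{2^j}$. For $2^j<s\le2^{j+1}$ and
$m=\lceil s/2\rceil$, we have $m\le2^j$ and $2m/s\le1+2^{-j}$.
So~\eqref{eq:lambda} yields
\[
  \mu_{j+1}\le(1+2^{-j})\mu_j+2^{-j}\bigl(12+7j+\log f(2^j)\bigr).
\]
As $\prod_{j\ge0}(1+2^{-j})\le e^2$, we conclude that
\[
  \log\lambda\le e^2\Bigl(\mu_0+\sum_{2^j<2k}2^{-j}
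  \bigl(12+7j+\log f(2^j)\bigr)\Bigr)=O(\sigma_f(k)). \qedhere
\]
\end{proof}

\subsection{Embedded dynamic programming on a peeling}\label{sec:dp}

Let $H$ be connected, and let $X_0,\ldots,X_t$ be any peeling of $G$ of width at
most $\lambda$ and volume $\nu$. Under a homomorphism, the preimage of $X_i$
cuts $H$ into pieces. Following~\cite{Dorn}, we tabulate the ways in which this
can happen. As in~\cite{FHK}, the tables range over subsets of the pattern.

For a piece $C$ and a map $\gamma\colon N(C)\to X_i$, let $A_i[C,\gamma]$ be the
number of maps $\varphi\colon C\to V(G)\setminus X_i$ such that
$\varphi\cup\gamma$ preserves every edge with an end in $C$. We store only the
non-zero entries.

\paragraph{Step 0: The first table.}
Since $X_0=V(G)$, the table $A_0$ is empty.

\paragraph{Step 1: Absorbing a layer.}
Let $C$ be a piece and $\emptyset\ne Z\subseteq C$. Below, $D$ ranges over the
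vertex sets of the components of $H[C\setminus Z]$. Each such $D$ is a piece
with $N(D)\subseteq Z\cup N(C)$ and $N(D)\cap Z\neq\emptyset$. A map
$\psi\colon Z\cup N(C)\to X_i$ is \emph{valid} for $(C,Z)$ if
\begin{itemize}
\item[(a)] $\psi(Z)\subseteq L_i$ and $\psi(N(C))\subseteq X_{i+1}$;
\item[(b)] $\psi$ preserves every edge with one end in $Z$ and the other in
$Z\cup N(C)$;
\item[(c)] $A_i[D,\psi|_{N(D)}]\ne0$ for every $D$.
\end{itemize}
For $\gamma\colon N(C)\to X_{i+1}$ we use the recurrence
\begin{equation}\label{eq:dp}
  A_{i+1}[C,\gamma]=A_i[C,\gamma]+\sum_{\emptyset\ne Z\subseteq C}\
  \sum_{\substack{\psi\text{ valid for }(C,Z)\\ \psi|_{N(C)}=\gamma}}\
  \prod_D A_i[D,\psi|_{N(D)}].
\end{equation}
To evaluate it, we copy the entries of $A_i$ whose boundary map has its image in
$X_{i+1}$, list all valid maps for all $(C,Z)$, and add up the contributions
with the same key $(C,\gamma)$.

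\paragraph{Step 2: The answer.}
Since $X_t=\emptyset$, we have $\hom(H,G)=A_t[V(H),\emptyset]$.

\paragraph{Correctness.}
Classify the maps $\varphi$ counted by $A_{i+1}[C,\gamma]$ according to
$Z=\varphi^{-1}(L_i)$ and $\psi=\varphi|_Z\cup\gamma$. Those with $Z=\emptyset$
are counted by $A_i[C,\gamma]$. Otherwise $\psi$ satisfies (a) and (b), and
$\varphi$ maps every $D$ to $V(G)\setminus X_i$. No edge joins two different
sets $D$. So once $\psi$ is fixed, the restrictions $\varphi|_D$ are chosen
independently, each in $A_i[D,\psi|_{N(D)}]$ ways. Condition (c) discards only
terms that are zero. This proves~\eqref{eq:dp}.

\paragraph{Running time analysis.}
We have to list the valid maps. For a dense pattern the sets $N(D)$ may have
total size $\Omega(k^2)$, so we take care to pay for each boundary vertex only
once. At the start of the round, we attach to each $v\in L_i$ its neighbors in
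$X_i$ and the stored entries of $A_i$ whose boundary map has $v$ in its image.
By Lemma~\ref{lem:encode} there are at most $2^k\lambda^{2k}$ such entries.

\begin{claim}\label{cl:valid}
Fix $(C,Z)$, $z_0\in Z$ and $v\in L_i$. At most $\lambda^{3k}$ valid maps send
$z_0$ to $v$, and they can be listed in time $\lambda^{O(k)}$.
\end{claim}
\begin{proof}
We grow a set $U\subseteq Z\cup N(C)$, starting from $\{z_0\}$. We keep a list
of candidate maps $\psi$ on $U$ that contains the restrictions of all the maps
we want. Candidates that violate (a) are dropped at once. We apply the following
two rules, where $z\in U\cap Z$ and hence $\psi(z)\in L_i$.
\begin{itemize}
\item If $z$ has a neighbor $y\in(Z\cup N(C))\setminus U$, add $y$ to $U$.
Extend each candidate by mapping $y$ to a neighbor of $\psi(z)$ in $X_i$. There
are at most $\lambda$ choices.
\item If $z\in N(D)$ and $B=N(D)\setminus U$ is non-empty, add $B$ to $U$.
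Extend each candidate by the distinct restrictions $\gamma|_B$ of the maps
$\gamma$ with $A_i[D,\gamma]\ne0$ and $\gamma(z)=\psi(z)$. By
Lemma~\ref{lem:encode}, applied to $D$ and $B\cup\{z\}$, distinct restrictions
give distinct words of $T_{2|D|+|B|+1}(X_i)$ with the letter $\psi(z)$. So there
are at most $\lambda^{3|D|+|B|}$ choices.
\end{itemize}
Some rule applies as long as $U\neq Z\cup N(C)$. Indeed, since $H[C]$ is
connected, there is a path from $z_0$ to $(Z\cup N(C))\setminus U$ with all
inner vertices in $C$. On a shortest such path, the last vertex of $Z$ before
the end can serve as $z$.

Each $D$ is used at most once and each vertex enters $U$ once. So the list never
has more than $\lambda^{|Z\cup N(C)|+3|C\setminus Z|}\le\lambda^{3k}$ members.
Extending a candidate, and testing (b) and (c) at the end, only requires a scan
of the data attached to the vertices of $\psi(U\cap Z)$.
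\end{proof}

There are at most $4^k$ pairs $(C,Z)$, so round $i$ produces at most
$4^k\lambda^{3k}|L_i|$ contributions. We number the vertices of $X_i$
consecutively and collect equal keys by radix sort. If $A_i$ has $a_i$ stored
entries, the round takes time $\lambda^{O(k)}(a_i+|X_i|)$.
Lemma~\ref{lem:encode} gives $a_i\le2^k(1+|T_{2k}(X_i)|)$. Since every entry
stems from a contribution in an earlier round, we also have
$a_i\le4^k\lambda^{3k}n$, and there are at most $n$ rounds. We have proved:

\begin{lemma}\label{lem:dp}
Given a connected pattern $H$ on at most $k$ vertices and a peeling of $G$ of
width at most $\lambda$ and volume $\nu$, we can compute $\hom(H,G)$ in time
$\lambda^{O(k)}\min\{\nu,n^2\}$.
\end{lemma}

\subsection{The algorithm}\label{sec:alg}

The complete algorithm makes no reference to $f$.
\begin{enumerate}
\item Compute the greedy peeling of $G$.
\item For every component $H'$ of $H$, compute $\hom(H',G)$ by dynamic
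programming on the peeling.
\item Return the product of these numbers.
\end{enumerate}
By Lemmas~\ref{lem:compute}, \ref{lem:width} and~\ref{lem:dp}, it runs in time
$2^{O(k\sigma_f(k))}n$. This proves Theorem~\ref{thm:count}. We have
$\sigma_f(k)=O(1)$ for summable $f$, and $\sigma_f(k)=O(\log k)$ for
$f(r)=4^{r+1}$. The counting bounds of Theorems~\ref{thm:main}(a)
and~\ref{thm:exp} follow.

For {\sc Subgraph Isomorphism} we add color-coding~\cite{AYZ}. Let
$c\colon V(G)\to\{1,\ldots,k\}$. By inclusion--exclusion, the number of
homomorphisms whose image contains all $k$ colors is
\[
  \sum_{I\subseteq\{1,\ldots,k\}}(-1)^{k-|I|}\hom\bigl(H,G[c^{-1}(I)]\bigr),
\]
and all hosts in this sum belong to $\cG_f$. Such homomorphisms are injective.
Conversely, every injective homomorphism is counted for one of the maps $c$ of
Proposition~\ref{prop:hash}. This completes the proof of
Theorem~\ref{thm:main}(a).

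\section{The lower bound}\label{sec:lower}

Throughout this section $f$ is non-decreasing and $f(r)\ge(r+2)^2$. As is usual
for this problem~\cite{Cygan,Braulov}, we split a formula into groups and let
the host list the solutions of each group. The difficulty is to compare the
solutions of two groups using few pattern vertices and no dense shallow minor.
We represent the groups by long strips and join these by rungs, placed like the
marks on a ruler. The rungs at the odd multiples of $2^j$ can each compare about
$\log f(2^{j-3})$ bits. All scales $j$ fit on the same pair of strips, so the
number of bits compared per unit of length is unbounded when $f$ is not
summable.

For an integer $q\ge2$, let $j_0$ be least with $2^{j_0-3}\ge36q^4$. For an
integer $J\ge j_0$, put
\[
  b_j=\Bigl\lfloor\tfrac14\log f(2^{j-3})\Bigr\rfloor\quad(j_0\le j\le J),
  \qquad \rho=\sum_{j=j_0}^J\frac{b_j}{2^{j+1}}>0 .
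\]

\begin{lemma}\label{lem:reduction}
Given $q$, $J$, the numbers $b_j$ and a $3$-CNF formula $\Phi$ with $M$ clauses,
we can construct in time $2^{3M/q}(k+M)^{O(1)}$ a pattern $H$ and a host
$G\in\cG_f$ with
\[
  k\le 12q^2M/\rho+q^22^{J+3}\qquad\text{and}\qquad n\le 8k\cdot2^{3M/q},
\]
such that $\Phi$ is satisfiable if and only if $\hom(H,G)>0$. Moreover, every
homomorphism from $H$ to $G$ is injective.
\end{lemma}

We describe the two graphs and prove two lemmas about them first.

\paragraph{The pattern.}
Let $\ell$ be the least positive multiple of $2^{J+1}$ with $\rho\ell\ge3M$. The
\emph{necklace} $H_0$ has \emph{beads} $p_t$, indexed modulo $q^2\ell$. The
beads $p_0$ and $p_1$ are adjacent. For $1\le t<q^2\ell$ there are two further
vertices $d_t,d'_t$, adjacent to each other and to both $p_t$ and $p_{t+1}$. The
distance in $H_0$ between two beads is at least the cyclic distance between
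their indices. The beads $p_{iq\ell}$ with $0\le i<q$ are the \emph{joints}.
Deleting them leaves $q$ connected \emph{strips} $S_0,\ldots,S_{q-1}$, where
$S_i$ contains the beads $p_t$ with $iq\ell<t<(i+1)q\ell$.

We obtain $H$ from $H_0$ by adding vertices of degree two. For all
$0\le i<i'<q$, all $j_0\le j\le J$ and every odd multiple $t$ of $2^j$ with
$0<t<\ell$, add a \emph{rung} of \emph{level} $j$ adjacent to
\[
  p_{(iq+i')\ell+t}\in V(S_i)\qquad\text{and}\qquad
  p_{(i'q+i)\ell+t}\in V(S_{i'}).
\]
No bead is adjacent to two rungs, and the two neighbors of a rung are at
distance at least $\ell\ge3$ in $H_0$. Any two strips are joined by
$\ell/2^{j+1}$ rungs of level $j$.

\paragraph{The host.}
Split $\Phi$ into formulas $\Phi_0,\ldots,\Phi_{q-1}$ with at most
$\lceil M/q\rceil$ clauses each, and let $V_i$ be the set of variables of
$\Phi_i$. For $i<i'$, distribute $V_i\cap V_{i'}$ among the rungs between $S_i$
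and $S_{i'}$, so that a rung $y$ of level $j$ receives a set $B_y$ of at most
$b_j$ variables. This is possible since $|V_i\cap V_{i'}|\le3M\le\rho\ell$. The
graph $G$ consists of
\begin{itemize}
\item one copy of every joint;
\item for every $i$ and every assignment $\tau\in\{0,1\}^{V_i}$ satisfying
$\Phi_i$, a copy $S_i^\tau$ of $S_i$, attached to the joints as in $H_0$;
\item for every rung $y$ and every $\beta\in\{0,1\}^{B_y}$, a copy $y^\beta$ of
$y$. If $y$ is adjacent to a bead $p$ of $S_i$, then $y^\beta$ is adjacent to
the copy of $p$ in $S_i^\tau$ exactly when $\tau|_{B_y}=\beta$.
\end{itemize}
Sending each copy to its original is a homomorphism $\pi\colon G\to H$. We want
every homomorphism from $H$ to $G$ to choose one copy of each vertex. The
standard way to force this is to make $H$ a core (see e.g.~\cite{Grohe}), and
this is the purpose of the necklace.

\begin{lemma}\label{lem:core}
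Every homomorphism $g\colon H\to H$ is an automorphism.
\end{lemma}
\begin{proof}
In a proper $3$-coloring of $H_0$, the beads $p_1,p_2,\ldots,p_{q^2\ell}=p_0$
would all have the same color. As $p_0p_1$ is an edge, $H_0$ is not
$3$-colorable. Deleting any vertex makes it $3$-colorable. If we delete a bead,
every block of the remaining graph is a subgraph of $K_4$ minus an edge. If we
delete $d_t$, we can color $p_1,\ldots,p_t$ with $1$, the other beads with $2$,
and $d'_t$ with $3$, and this extends to the remaining vertices. The case of
$d'_t$ is symmetric.

The subgraph of $H$ induced by $g(V(H_0))$ is not $3$-colorable. This remains
true after its rungs are deleted, since they have degree at most two. Hence
$g(V(H_0))\supseteq V(H_0)$, and $g$ restricts to an automorphism of $H_0$. The
two neighbors of a rung $y$ are thus mapped to vertices at distance at least $3$
in $H_0$. So $g(y)$ is a rung with exactly these two neighbors. Distinct rungs
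have distinct neighborhoods, so $g$ is injective. An injective homomorphism from
a finite graph to itself is an automorphism.
\end{proof}

\begin{lemma}\label{lem:expansion}
$G\in\cG_f$.
\end{lemma}
\begin{proof}
Fix $r\ge0$. Call the joints and the copies of rungs \emph{terminals}, and give
the joints level $J$. A terminal of level $j$ is \emph{small} if $2^j\le8r$, and
\emph{large} otherwise. Let $G'$ be $G$ without its small terminals.

\emph{(1) Every ball of radius $3r+1$ in $G$ contains at most $f(r)-3$ small
terminals.}
As $f(r)\ge4$, we may assume that a small terminal exists, and then
$r\ge2^{j_0-3}\ge36q^4$. Let the \emph{height} of $p_t$, $d_t$ and $d'_t$ be the
distance from $t$ to the nearest multiple of $\ell$. Give each rung the common
height of its two neighbors. The heights of adjacent vertices of $H$ differ by
at most one, and at most $q^2$ rungs and joints share a height. So the image of
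the ball under $\pi$ contains at most $(6r+3)q^2$ rungs and joints. A joint has
one copy, and a rung of level $j$ with $2^j\le8r$ has at most
$2^{b_j}\le f(r)^{1/4}$ copies. Since $6q^2\le\sqrt r$, we get
\[
  (6r+3)q^2f(r)^{1/4}+3\le6q^2(r+2)f(r)^{1/4}\le(r+2)^{3/2}f(r)^{1/4}\le f(r).
\]

\emph{(2) Distinct large terminals are at distance more than $6r+2$ in $G'$.}
Take a shortest path of $G'$ that joins two distinct large terminals. Terminals
are pairwise non-adjacent, so the interior of the path is non-empty and lies in
one copy $S_i^\tau$. This copy is adjacent to at most one copy of each rung.
Associate with each end of the path a bead: the end itself if it is a joint, and
otherwise the neighbor of its rung in $S_i$. These two beads are distinct. Their
indices, like $q^2\ell$, are multiples of $2^j$, where $j$ is the smaller of the
two levels. The image of the path under $\pi$ contains a walk in $H_0$ between
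the two beads, so the path has length at least $2^j$. Finally,
$2^j>\max\{8r,2\}\ge6r+2$.

Now let $G^*$ be a depth-$r$ minor of $G$. Call a branch set \emph{small} if it
contains a small terminal, \emph{large} if it contains a terminal but no small
one, and \emph{plain} otherwise. All neighbors of a branch set lie within
distance $3r+1$ of its center. By~(1), every branch set has at most $f(r)-3$
small neighbors. By~(2), a branch set that is not small has at most one large
neighbor. The plain branch sets form a minor of a disjoint union of strips. This
minor is outerplanar and so has at most two edges per vertex. Altogether
$|E(G^*)|\le(f(r)-3+1+2)|V(G^*)|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We have $k\le4q^2\ell$ and $\ell\le3M/\rho+2^{J+1}$. Every vertex of $H$ has at
most $2^{3\lceil M/q\rceil}$ copies. This gives the bounds on size and time, and
$G\in\cG_f$ by Lemma~\ref{lem:expansion}.

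A satisfying assignment of $\Phi$ selects one copy of every strip and of every
rung. Together with the joints, these form a subgraph isomorphic to $H$.
Conversely, let $\varphi\colon H\to G$ be a homomorphism. By
Lemma~\ref{lem:core}, $g=\pi\circ\varphi$ is an automorphism. So $\varphi$ is
injective, and the homomorphism $\varphi\circ g^{-1}$ sends every vertex to one
of its own copies. It maps the connected strip $S_i$ into a single copy
$S_i^{\tau_i}$. If it maps a rung $y$ between $S_i$ and $S_{i'}$ to $y^\beta$,
then $\tau_i|_{B_y}=\beta=\tau_{i'}|_{B_y}$. Hence the assignments $\tau_i$
agree on common variables, and their union satisfies $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that one of the two problems can be solved on $\cG_f$ in time
$O(2^{ck}n^c)$, where $c\ge1$. Take $\delta$ from Proposition~\ref{prop:eth} and
fix an integer $q\ge\max\{2,9c/\delta\}$. Since $f$ is not summable, $\rho$
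tends to infinity with $J$. Fix $J$ with $12cq^2/\rho\le\delta/3$. Now $q$, $J$
and the finitely many $b_j$ are constants, so $f$ need not be computable. By
Lemma~\ref{lem:reduction}, we can decide satisfiability in time
\[
  2^{12cq^2M/\rho+3cM/q}M^{O(1)}\le2^{2\delta M/3}M^{O(1)},
\]
and ETH fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The upper bound was shown in Section~\ref{sec:alg}. Suppose that there is an
algorithm with running time $2^{o(k\log k)}n^c$, where $c\ge1$, and fix $q$ as
above. For $f(r)=4^{r+1}\ge(r+2)^2$ we have $b_j=2^{j-4}$ and
$\rho=(J-j_0+1)/32$. For large $M$ choose $J=\lfloor\frac12\log M\rfloor$. Then
$k=O(M/\log M)$, and so $k\log k=O(M)$. We can decide satisfiability in time
$2^{\delta M/3+o(M)}$, and ETH fails.
\end{proof}

\section{Conclusion}

Counting the routes of a separator through the pattern, as Dorn did in the
plane, needs no topology. A summable bound on the density of shallow minors is
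enough, and under ETH no non-summable bound $f(r)\ge(r+2)^2$ is.

The question of Cygan et al.\ remains open for arbitrary classes. A subclass of
a hard class $\cG_f$ can be easy, as graphs of bounded degree show. All easy
classes in this paper have peelings whose width is bounded independently of $k$.
Is this necessary for counting homomorphisms in time $2^{O(k)}n^{O(1)}$ on a
subgraph-closed class of bounded expansion? Two more questions concern the form
of our bounds. Does Theorem~\ref{thm:main}(b) hold for hosts of size polynomial
in $k$? And can the homomorphisms be counted in single-exponential time with
only polynomial space, which suffices for decision and optimization
in~\cite{Carbonnel}?

\appendix
\section{Hosts excluding a topological minor}\label{app:top}

In a tree decomposition, an \emph{adhesion set} is the intersection of two
adjacent bags. The \emph{torso} of a node is the graph induced by its bag, with
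each of its adhesion sets turned into a clique. Like~\cite{Carbonnel}, we use
the structure theorem of Grohe and Marx.

\begin{prop}[\cite{GM}]\label{prop:gm}
For every graph $F$ there are a constant $a$ and a polynomial-time algorithm
that, given a graph excluding $F$ as a topological minor, computes a tree
decomposition with the following properties. Every adhesion set has at most $a$
vertices. Every torso either has no $K_a$ minor or has at most $a$ vertices of
degree more than $a$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
By Lemma~\ref{lem:dp}, it suffices to find a peeling whose width depends only on
$a$. Root the decomposition of Proposition~\ref{prop:gm}. For a node $b$, let
$S_b$ be the adhesion set towards its parent (empty at the root), and let $G_b$
be the torso of $b$ minus $S_b$. The sets $V(G_b)$ partition $V(G)$. Let $U_b$
be the union of these sets over $b$ and its descendants. Then
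$N_G(U_b)\subseteq S_b$.

Each $G_b$ has a peeling of width at most some $\kappa=\kappa(a)$. Graphs with
no $K_a$ minor have bounded edge density~\cite{Mader}, so they lie in $\cG_f$
for a constant function $f$, and Lemmas~\ref{lem:compute} and~\ref{lem:width}
apply. In the other case, remove first the vertices of degree at most $a$ and
then the rest, which gives width at most $\max\{2,a+1\}$. List the layers of all
these peelings, taking the nodes in post-order. This is a peeling of $G$,
computed in time $2^{O(k)}n^{O(1)}$.

Let $v\in V(G_b)$. Let $X$ be the union of the layer of $v$ and all later
layers, and put $X^b=X\cap V(G_b)$. Then $S_b\subseteq X$ and $X\cap U_b=X^b$.
So $v$ has at most $\kappa+a$ neighbors in $X$, both in $G$ and in the torso of
$b$. An $X$-tour that reads $v$ visits $U_b$ and cannot leave it. There are two
cases.

If the tour avoids $V(G_b)$, it stays in $U_{b'}$ for one child $b'$ of $b$. All
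its letters then lie in $S_{b'}$, which is a clique of the torso of $b$
containing $v$. So every symbol of its trace is a blank, or $v$, or one of the
at most $\kappa+a$ torso neighbors of $v$ in $X$. There are at most
$(\kappa+a+2)^s$ such traces of length $s$.

Otherwise, consider a maximal run of consecutive visited vertices outside
$V(G_b)$. It lies in $U_{b'}$ for one child $b'$, and it is preceded or followed
by a visited vertex $w\in V(G_b)$. Replace every vertex of the run by $w$. The
clique $S_{b'}$ contains the vertices just before and after the run, as well as
all letters read during it. Treating all runs in this way therefore gives a tour
in the torso with the same trace, visiting only $V(G_b)\setminus X^b$. Replacing
the letters from $S_b$ by blanks, we obtain a word of $T_s(X^b)$ in the graph
$G_b$ that has the letter $v$. Each such word arises from at most $(a+1)^s$
traces, so this case gives at most $\kappa^s(a+1)^s$ traces for $s\le2k$.

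The width of the peeling is thus at most $(\kappa+a+2)+\kappa(a+1)$.
\end{proof}

\end{document}
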